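\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Brown representability and induction on rank]%
{The failure of Brown representability, by induction on rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\longrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ModR}{\hbox{\rm Mod-}R}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Htp}[1]{\mathbf{K}({#1})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
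\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Modoi and \v{S}\v{t}ov\'\i\v{c}ek that a locally well generated triangulated category satisfies Brown representability only if it is well generated. Their results on homotopy categories of complexes, in both variances, follow from the same lemma, with no localization theory and no resolutions. Global choice is not needed.
\end{abstract}

\maketitle

% ------------------------------------------------------------------------------
\section*{Introduction}

Following an example of Casacuberta and Neeman~\cite{CN09}, Modoi and \v{S}\v{t}ov\'\i\v{c}ek~\cite{MS12} discovered that Brown representability fails in categories as familiar as $\Htp\Ab$, the homotopy category of complexes of abelian groups. The purpose of this note is to simplify the proofs of their two theorems on this failure.

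\smallskip

Let $\T$ be a triangulated category with coproducts. By a \emph{Brown functor} on $\T$ we mean a cohomological functor $\T^{\mathrm{op}} \to \Ab$ which turns coproducts into products. The category $\T$ \emph{satisfies Brown representability} if all Brown functors on it are representable. A triangulated category with products \emph{satisfies Brown representability for the dual} if its opposite category satisfies Brown representability.

The basic positive result is Neeman's theorem \cite[Theorem 8.3.3 and Proposition 8.4.2]{Nee01}:
\begin{center}
\emph{Every well generated triangulated category\\ satisfies Brown representability.}
\end{center}
This is the only fact about well generated categories that we use. The main theorem of~\cite{MS12} is a converse for locally well generated categories, a notion recalled in Definition~\ref{def:lwg}.

\begin{thm}[{\cite[Theorem 1]{MS12}}]\label{thm:main}
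\leavevmode
\begin{enumerate}
\item A locally well generated triangulated category satisfies Brown representability if and only if it is well generated.
\item If a ring $R$ is not right pure semisimple, for example if $R=\Z$, then Brown representability fails for $\Htp\ModR$.
\end{enumerate}
\end{thm}

For the covariant companion, call an object $W$ of an additive category a \emph{product generator} if each object is a direct summand of a power of $W$.

\begin{thm}[{\cite[Theorem 2]{MS12}}]\label{thm:dual}
An additive category $\B$ with products has a product generator whenever $\Htp\B$ satisfies Brown representability for the dual. Consequently, Brown representability for the dual fails for $\Htp\Ab$.
\end{thm}

Modoi~\cite{Mo13} later proved a converse to Theorem~\ref{thm:dual} under mild assumptions on $\B$. Breaz~\cite{Br15} showed that, if there are no measurable cardinals, $\ModR$ has a product generator only when $R$ is right pure semisimple. Both papers take the implications above from~\cite{MS12}, and we know of no other proof of them.

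\smallskip

The method of~\cite{MS12} is to exhaust the category by a chain of skeletally small triangulated subcategories and to choose a non-zero object orthogonal to each of them. The product of the functors represented by these objects has a proper class of idempotents, so it is not representable. Most of the work goes into finding the orthogonal objects. For Theorem~\ref{thm:main}(2) this is done through \cite[2.6 and 3.5]{St10}, and thus through the theorem that a set of objects in a well generated category generates a well generated subcategory \cite[7.2.1]{Kr10}. For Theorem~\ref{thm:dual} it takes an idempotent completion, the construction of proper resolutions, and an orthogonality theorem for them due to Murfet \cite[2.27]{Mu07}.

We keep one idea from~\cite{MS12}: a product of functors over a proper class makes sense if each object is killed by all but a set of the factors. We use it differently. To \emph{every} object we attach a functor whose vanishing says that the object can be built from objects of smaller set-theoretic rank. Brown representability forces these functors to vanish from some rank on, and induction on rank yields a generating set. This removes the chain of subcategories, the class of idempotents and the use of global choice.

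More importantly, the factors need not be given as representable functors. On a homotopy category one can simply write them down: take morphisms modulo those which factor through a coproduct of objects of smaller rank, and apply this termwise to complexes. No orthogonal object has to be constructed, and all the machinery just listed for finding one becomes unnecessary. The passage to $\ModR$ and $\Ab$ rests, as in \cite{MS12,St10}, on two classical facts of module theory.

We end with a concrete example, which also gives a localizing subcategory of $\Htp\Ab$ whose inclusion has no right adjoint. The separate result \cite[Theorem 3]{MS12} on flat Mittag--Leffler modules is not treated here.

% ------------------------------------------------------------------------------
\section{Representability and generation by a set}
\label{sec:lwg}

Our categories have a class of objects and a set of morphisms between any two of them. We write $\rk x$ for the von Neumann rank of a set $x$. It is an ordinal, and for each ordinal $\alpha$ the $x$ with $\rk x \le \alpha$ form a set \cite[Chapter 6]{Je03}. Both theorems come from the following observation.

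\begin{lem}\label{lem:vanishing}
Suppose that $\T$ satisfies Brown representability. Let $(F_i \mid i \in I)$ be a family of Brown functors on $\T$, indexed by a class, such that $F_i(X) = 0$ whenever $\rk X < \rk i$. Then there is an ordinal $\alpha$ such that $F_i = 0$ whenever $\rk i > \alpha$.
\end{lem}

\begin{proof}
Put $F(X) = \prod_{i \in I} F_i(X)$. This is a set, since only the factors with $\rk i \le \rk X$ contribute. Products of abelian groups are exact, so $F$ is a Brown functor and $F \cong \T(-,P)$ for some $P$. Each $F_i$ is then a quotient of $\T(-,P)$, so by the Yoneda lemma it is zero as soon as $F_i(P) = 0$. Take $\alpha = \rk P$.
\end{proof}

\begin{defn}[{\cite[Definition 3.1]{St10}}]\label{def:lwg}
Let $\T$ be a triangulated category with coproducts. For a set $\clS$ of objects, $\Loc\clS$ is the smallest full triangulated subcategory which contains $\clS$ and is closed under isomorphisms and coproducts. One calls $\T$ \emph{locally well generated} if all these subcategories $\Loc\clS$ are well generated.
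\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The ``if'' part is Neeman's theorem. Conversely, let $\T$ be locally well generated and satisfy Brown representability. For $Y \in \T$ put
\[ \clL_Y = \Loc\{ X \in \T \mid \rk X < \rk Y \}. \]
By Neeman's theorem, the restriction of $\T(-,Y)$ to $\clL_Y$ is representable. Thus there is a morphism $\Gamma Y \to Y$ with $\Gamma Y \in \clL_Y$ which becomes bijective under $\T(L,-)$ for all $L \in \clL_Y$. As usual in Bousfield localization, complete it to a triangle
\[ \Gamma Y \la Y \la Y' \la \Gamma Y[1]. \]
The long exact sequence gives $\T(L,Y') = 0$ for all $L \in \clL_Y$, so Lemma~\ref{lem:vanishing} applies to the functors $F_Y = \T(-,Y')$. We obtain an ordinal $\alpha$ such that $Y' = 0$, and hence $Y \in \clL_Y$, whenever $\rk Y > \alpha$. By induction on rank, every object of $\T$ lies in $\Loc\{X \mid \rk X \le \alpha\}$. Therefore $\T$ is well generated.
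\end{proof}

\begin{rem}\label{rem:choice}
There is no need to choose a cone $Y'$ for each $Y$. Following Scott's trick \cite[Chapter 6]{Je03}, one may define $F_Y$ as the product of the functors $\T(-,Y')$ over the non-empty set of all possible cones $Y'$ of least rank. The proof is unchanged, and takes place in ZFC.
\end{rem}

\begin{rem}
Products over a proper class are inherent in the theorem. Let $\T$ consist of the families $(X_\sigma)$ of objects of the derived category of a field, indexed by the ordinals and eventually zero. Each $\Loc\clS$ is a set-indexed product of copies of that derived category, so $\T$ is locally well generated. Every Brown functor $F$ on $\T$ is the product of the representable functors $X \mapsto F(X_\sigma)$, and $F$ fails to be representable exactly when a proper class of these are non-zero.
\end{rem}

% ------------------------------------------------------------------------------
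\section{Representability for homotopy categories and their duals}
\label{sec:htp}

Let $\B$ be an additive category with coproducts. For $W \in \B$, let $\Add(W)$ be the class of retracts of coproducts of copies of $W$. It is closed under coproducts and retracts. The next statement is the first assertion of Theorem~\ref{thm:dual} with the arrows reversed.

\begin{prop}\label{prop:add}
If $\Htp\B$ satisfies Brown representability, then $\B = \Add(W)$ for some $W \in \B$.
\end{prop}

\begin{proof}
For $M,N \in \B$, let $J_M(N) \subseteq \B(N,M)$ be the subgroup of morphisms which factor through a coproduct of objects of rank less than $\rk M$. Put
\[ G_M(N) = \B(N,M)/J_M(N). \]
A morphism $\coprod_k N_k \to M$ has such a factorization if and only if each of its components does. Hence the contravariant additive functor $G_M$ turns coproducts into products. Applying it termwise to a complex $X$, define
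\[ F_M(X) = H^0\big(G_M(X)\big). \]
Additive functors preserve homotopies and degreewise split exact sequences, and coproducts in $\Htp\B$ are formed termwise. So $F_M$ is a Brown functor on $\Htp\B$. If $\rk X < \rk M$, then all terms of $X$ have rank less than $\rk M$, and the complex $G_M(X)$ is zero.

By Lemma~\ref{lem:vanishing} there is an ordinal $\alpha$ such that $F_M = 0$ whenever $\rk M > \alpha$. For such $M$, evaluating at $M$ placed in degree $0$ gives $G_M(M) = 0$. Thus $1_M \in J_M(M)$, which says that $M$ is a retract of a coproduct of objects of smaller rank. By induction on rank, $\B = \Add(W)$, where $W$ is the coproduct of all objects of rank at most $\alpha$.
\end{proof}

\begin{rem}\label{rem:retract}
Replacing ``retract'' by ``direct summand'' does not change $\Add(W)$, even if idempotents in $\B$ do not split. Indeed, if $s\colon M \to A$ has a retraction $r$ and $e = sr$, then Eilenberg's swindle
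\[ (m,a_0,a_1,\dots) \longmapsto \big(sm + (1-e)a_0,\ ea_0 + (1-e)a_1,\ \dots\big) \]
is an isomorphism $M \oplus A^{(\N)} \to A^{(\N)}$.
\end{rem}

We turn to modules. A ring $R$ is \emph{right pure semisimple} if all right $R$--modules are pure-injective. It is classical that this is equivalent to $\ModR$ having the form $\Add(W)$; see \cite[Proposition 2.2]{St10}. For completeness we prove the implication that we need, by the argument of Chase~\cite{Ch60}.

A \emph{finite matrix functor} is a functor $\ModR \to \Ab$ of the form
\[ \varphi(M) = \{ f(z) \mid f \in \Hom_R(Z,M) \} \subseteq M, \]
where $Z$ is finitely presented and $z \in Z$. Such functors commute with direct sums and products, and are closed under finite intersections. We use the standard fact that a module is pure-injective if every descending chain of finite matrix functors becomes stationary on it \cite[Theorem 6]{HZ00}.

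\begin{lem}\label{lem:chase}
If $\ModR = \Add(W)$, then $R$ is right pure semisimple.
\end{lem}

\begin{proof}
Otherwise there are finite matrix functors $\varphi_0 \supseteq \varphi_1 \supseteq \cdots$ and a module $M$ such that all the groups $\varphi_n(M)/\varphi_{n+1}(M)$ are non-zero. Replacing $M$ by a large direct sum of copies of itself, we may assume that they all have cardinality greater than $|W| + \aleph_0$.

Take a split monomorphism $j\colon M^{\N} \to W^{(I)}$ with components $j_i$, and let $M_n$ be the $n$-th factor of $M^\N$. Then $j$ embeds $\varphi_n(M_n)/\varphi_{n+1}(M_n)$ into $\big(\varphi_n(W)/\varphi_{n+1}(W)\big)^{(I)}$, and the image is too large to lie in finitely many summands. So we can choose inductively $x_n \in \varphi_n(M_n)$ and $i_n \in I$ with
\[ j_{i_n}(x_n) \notin \varphi_{n+1}(W) \qquad\text{and}\qquad j_{i_n}(x_m) = 0 \ \text{ for } m<n. \]
In particular the $i_n$ are distinct. Let $x = (x_n) \in M^\N$. As $x - (x_0 + \dots + x_n)$ lies in $\varphi_{n+1}(M^\N)$, we have $j_{i_n}(x) \equiv j_{i_n}(x_n) \not\equiv 0$ modulo $\varphi_{n+1}(W)$. Hence $j(x) \in W^{(I)}$ has infinitely many non-zero components, a contradiction.
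\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Combine Proposition~\ref{prop:add} and Lemma~\ref{lem:chase}. The ring $\Z$ is not pure semisimple, since a free presentation of $\Q$ is pure exact and does not split.
\end{proof}

For the dual we recall the Ulm filtration. Fix a prime $p$. The subgroups $p^\sigma A$ of an abelian group $A$, indexed by the ordinals, are given by $p^0A = A$, by $p^{\sigma+1}A = p(p^\sigma A)$, and by intersection at limit ordinals. They are preserved by homomorphisms and commute with direct sums and products. For every ordinal $\lambda$ there is an abelian group $P_\lambda$ with
\[ p^\lambda P_\lambda \neq 0 = p^{\lambda+1} P_\lambda; \eqno{(*)} \]
see \cite{Wa74} or \cite[pp.~85--86]{Fu73}. The use of these groups below is taken from~\cite{MS12}, where it is credited to Breaz.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Since $\Htp\B^{\mathrm{op}} \simeq \Htp{\B^{\mathrm{op}}}$, the first assertion follows from Proposition~\ref{prop:add} and Remark~\ref{rem:retract}, applied to $\B^{\mathrm{op}}$.

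Given an abelian group $W$, choose $\lambda$ with $p^\lambda W = p^{\lambda+1}W$. This equality passes to powers of $W$ and to their summands, but by $(*)$ it fails for $P_\lambda$. Hence $W$ is not a product generator of $\Ab$.
\end{proof}

% ------------------------------------------------------------------------------
\section{A concrete functor and a missing adjoint}

For $\Htp\Ab$, the termwise construction gives a non-representable functor which involves neither ranks nor a product over a proper class.

\begin{expl}
Let $p^\infty A$ be the eventual value of $p^\sigma A$, and let $\E$ be the class of groups with $p^\infty A = 0$. It is closed under direct sums and contains all the groups $P_\lambda$ and $A/p^\infty A$.

There is no homomorphism $u\colon E \to \Q/\Z$ with $E \in \E$ through which all homomorphisms from groups in $\E$ to $\Q/\Z$ factor. For if $p^\lambda E = 0$, then by $(*)$ some homomorphism $P_\lambda \to \Q/\Z$ is non-zero on $p^\lambda P_\lambda$, and it cannot factor through $E$.

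It follows that the Brown functor
\[ F(X) = H^0 \Hom_\Z(X/p^\infty X,\ \Q/\Z) \]
on $\Htp\Ab$ is not representable. If $Y$ represented it, the universal element would be the class of a homomorphism $u\colon Y^0/p^\infty Y^0 \to \Q/\Z$. Testing against groups of $\E$ placed in degree $0$ shows that $u$ would have the property just excluded.

Likewise, the inclusion of the localizing subcategory $\Htp\E$ into $\Htp\Ab$ has no right adjoint. As in the proof of \cite[Theorem 3]{MS12}, the degree $0$ component of the counit at $\Q/\Z$ would be such a homomorphism $u$.
\end{expl}

% ------------------------------------------------------------------------------
\end{document}
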